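# Parallel torsion for $G_2$ and $Spin(7)$ instantons without a parallel Lee form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ivanov, Petkov and Ugarte proved that if the characteristic connection of an integrable $G_2$ manifold is an instanton and the Lee form $\theta$ is parallel, then the torsion is parallel. We show that on a compact manifold the hypothesis $\nabla\theta=0$ can be replaced by a single scalar condition: either $(d\varphi,*\varphi)$ is constant, or $\delta\theta=0$. We prove the corresponding theorem for $Spin(7)$, and we also weaken the hypothesis in the non-compact $G_2$ case. Some hypothesis is necessary: $S^7$ carries infinitely many integrable $G_2$ structures whose characteristic connection is a non-flat instanton with non-parallel torsion.

## 1. Introduction

A $G_2$ structure $\varphi$, with $\psi=*\varphi$, is *integrable* if $d\psi=\theta\wedge\psi$ for a 1-form $\theta$, the Lee form. It is then preserved by a unique connection $\nabla$ with skew torsion [FI]. The torsion is
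$$T=-*d\varphi+*(\theta\wedge\varphi)+\lambda\varphi,\qquad \lambda=\tfrac16(d\varphi,\psi).\tag{1}$$
The structure has *constant type* if $\lambda$ is constant.

Every $Spin(7)$ structure $\Psi$ is also preserved by a unique connection with skew torsion [I1]. We normalise its Lee form as $\theta_i=\frac16\Psi_{ijkl}T_{jkl}$, which is $7/6$ times the Lee form of [IPU].

In both cases $\nabla$ is an *instanton* if its curvature lies in $\mathfrak g\otimes\mathfrak g$, where $\mathfrak g=\mathfrak g_2$ or $\mathfrak{spin}(7)$. This holds whenever $\nabla T=0$. The problem is to decide when the converse holds.

### Previous results

Clarke, del Barco and Moreno [CBM] proved the converse for left-invariant cocalibrated structures on 2-step nilpotent groups. The best general results known to me are in [IPU]. For an instanton $\nabla$ they give $\nabla T=0$ in these cases:

* $G_2$, with $\nabla\theta=0$ (Theorem 1.1, the main theorem);
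* compact $G_2$, with constant type **and** $\delta\theta=0$ (Theorem 1.4);
* compact $G_2$ or $Spin(7)$, with $dT=0$ or $d^\nabla T=0$.

For compact $Spin(7)$ manifolds with $d\theta=0$ **and** $\delta\theta=0$, Theorem 1.10 of [IPU] gives $\nabla\theta=0$ and $d^\nabla T\in\Lambda^4_{27}$, but not $\nabla T=0$. There are related theorems for compact $SU(3)$ manifolds with coclosed Lee form [IU], and for compact $SU(4)$ manifolds with parallel Nijenhuis tensor and Ricci-flat $\nabla$ [I2]. The flat Cartan–Schouten connection on $S^7$ is trivially an instanton and has non-parallel torsion [AF].

### New results

Manifolds are connected and have no boundary. Write $\nabla T=A+\Sigma$, where the 4-form $A=\frac14d^\nabla T$ is the totally skew part. Norms are full tensor norms, so $|T|^2=T_{ijk}T_{ijk}$, and $\|\cdot\|$ is the $L^2$ norm.

**Theorem A.** *Let $(M,\varphi)$ be a compact integrable $G_2$ manifold such that $\nabla$ is an instanton. Then*
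$$3\|A\|^2+4\|\Sigma\|^2+15\|\delta T\|^2+\tfrac{45}2\|\delta\theta\|^2=180\|d\lambda\|^2 .$$
*Moreover, the following are equivalent:* (i) $\nabla T=0$; (ii) *$\varphi$ has constant type*; (iii) $\delta\theta=0$.

**Theorem B.** *Let $(M,\Psi)$ be a compact $Spin(7)$ manifold such that $\nabla$ is an instanton. Let $A_\pm$ be the self-dual and anti-self-dual parts of $A$, and let $\pi_7$ be the projection onto $\mathfrak{spin}(7)^\perp\subset\Lambda^2$. Then*
$$5\|A_+\|^2+\|A_-\|^2+4\|\Sigma\|^2+15\|\delta T\|^2+\tfrac{45}2\|\delta\theta\|^2=360\|\pi_7d\theta\|^2 .$$
*Moreover, the following are equivalent:* (i) $\nabla T=0$; (ii) $d\theta\in\mathfrak{spin}(7)$; (iii) $\delta\theta=0$.

So in Theorems 1.4 and 1.10 of [IPU], either hypothesis alone gives parallel torsion. Each of $\nabla\theta=0$, $dT=0$ and $d^\nabla T=0$ implies (ii), by (2) and Lemma 3 below. Hence all the compact cases from [IPU] listed above are covered.

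The next theorem needs no compactness. It contains [IPU, Theorem 1.1], because a $\nabla$-parallel field is Killing and has constant length.

**Theorem C.** *Let $(M,\varphi)$ be an integrable $G_2$ manifold such that $\nabla$ is an instanton and $\theta$ is a Killing field. Then $\lambda$ is constant, $d^\nabla T=0$, and*
$$|\nabla T|^2=3\operatorname{div}\operatorname{grad}|\theta|^2 .$$
*In particular, $\nabla T=0$ if $|\theta|$ attains its maximum.*

**Theorem D.** *The sphere $S^7$ carries infinitely many pairwise non-homothetic integrable $G_2$ structures with exact Lee form such that $\nabla$ is an instanton with holonomy $G_2$ and $\nabla T\ne0$.*

Compactness cannot be dropped from Theorem A, nor the maximum from Theorem C (Section 5). I do not prove a non-compact $Spin(7)$ theorem.

The main new ingredient in Theorems A and B is Lemma 4. It computes the divergence of the Chern–Simons form $\operatorname{tr}T^3$ contracted with $\Psi$.

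## 2. Preliminaries

We use orthonormal frames, sum over repeated indices, and denote full contraction by a dot. Our conventions are $\nabla=\nabla^g+\frac12T$, $R_{ijkl}=g(R(e_i,e_j)e_k,e_l)$ and $Ric_{jk}=R_{ijki}$. Put
$$T_r=e_r\lrcorner T,\qquad \sigma=\tfrac12T_r\wedge T_r,\qquad T^2_{ij}=T_i\cdot T_j,\qquad \beta=\theta\lrcorner T .$$
The following identities hold for every metric connection with skew torsion ([FI], [IS]; they are collected in [IPU, §§2, 4, 5]):
$$dT=4A+2\sigma,\qquad \sigma_{ijkl}T_{jkl}=0,\qquad d\theta_{ij}=\nabla_i\theta_j-\nabla_j\theta_i+\beta_{ij},\tag{2}$$
$$B_{ijkl}:=R_{ijkl}+R_{iklj}+R_{iljk}=\nabla_iT_{jkl}+\tfrac12dT_{ijkl},\tag{3}$$
$$Ric^g=Ric+\tfrac12\delta T+\tfrac14T^2,\qquad \nabla_i\delta T_{ij}=\tfrac12\delta T\cdot T_j,\tag{4}$$
$$\nabla_jScal-2\nabla_iRic_{ji}+\delta T\cdot T_j+\tfrac13B_{jpqr}T_{pqr}=0.\tag{5}$$

Let $S_{ijkl}=\frac12(R_{ijkl}-R_{klij})$. In (3), the pair-symmetric part of $R$ contributes a 4-form, and $S$ contributes a tensor with zero alternation. Therefore
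$$\Sigma_{ijkl}=S_{ijkl}+S_{iklj}+S_{iljk},\qquad B=3A+\sigma+\Sigma,\qquad \nabla_iT_{jkl}-\nabla_jT_{ikl}=2(A+S)_{ijkl}.\tag{6}$$

### $Spin(7)$ algebra

We recall standard facts from [K2], with the signs of [IPU]. A 4-form $\gamma$ acts on 2-forms by $(\gamma\alpha)_{ij}=\gamma_{ijkl}\alpha_{kl}$, and we write $\gamma(\alpha,\alpha')=\gamma\alpha\cdot\alpha'$. As an operator, $\Psi^2=12-4\Psi$. The eigenvalue is $2$ on $\mathfrak g=\mathfrak{spin}(7)$ and $-6$ on $\mathfrak m=\mathfrak g^\perp$, so $4\pi_7=1-\frac12\Psi$.

Each $J\in\mathfrak m$ with $|J|^2=8$ is an orthogonal complex structure. It anticommutes with its orthogonal complement in $\mathfrak m$. In suitable unitary coordinates, $\Psi=-\frac12J\wedge J+\operatorname{Re}dz^{1234}$.

We have $\Lambda^4_+=\Lambda^4_1\oplus\Lambda^4_7\oplus\Lambda^4_{27}$. The space $\Lambda^4_{27}\cong S^2_0\mathfrak m$ is spanned by the differences $J\wedge J-J'\wedge J'$.

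For a 2-tensor $k$ and for $\gamma\in\Lambda^1\otimes\Lambda^3$, put
$$(k\diamond\Psi)_{ijpq}=k_{ir}\Psi_{rjpq}+k_{jr}\Psi_{irpq}+k_{pr}\Psi_{ijrq}+k_{qr}\Psi_{ijpr},\qquad \hat\gamma_{ij}=\tfrac16\gamma_{ipqr}\Psi_{jpqr}.$$
Then $\mathfrak g\diamond\Psi=0$, $\mathfrak m\diamond\Psi=\Lambda^4_7$ and $S^2_0\diamond\Psi=\Lambda^4_-$. For 4-forms $\gamma$,
$$(k\diamond\Psi)\cdot\gamma=24\,k\cdot\hat\gamma,\qquad \hat\Psi=7g,\qquad \widehat{k\diamond\Psi}=\begin{cases}4k,&k\in S^2_0,\\16k,&k\in\mathfrak m.\end{cases}\tag{7}$$
In particular $\hat\gamma\perp\mathfrak g$, and $\hat\gamma=0$ for $\gamma\in\Lambda^4_{27}$.

By [K2, Proposition 2.8], the totally skew part of $\Psi_{ijpq}\gamma_{pqkl}$ equals
$$-4\gamma,\quad-2\gamma,\quad\tfrac23\gamma,\quad0\qquad\text{on}\qquad\Lambda^4_1,\quad\Lambda^4_7,\quad\Lambda^4_{27},\quad\Lambda^4_-\quad\text{respectively}.\tag{8}$$
Finally [IPU, §6.2],
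$$T_{jkl}=\tfrac12\big[(\Psi T_j)_{kl}+(\Psi T_k)_{lj}+(\Psi T_l)_{jk}\big]+\theta_r\Psi_{rjkl}.\tag{9}$$

Put $G_{ij}=\theta_r\Psi_{ripq}T_{jpq}$, so that $\operatorname{tr}G=6|\theta|^2$.

**Lemma 1.** *We have*
$$G^{\rm skew}=4\pi_7\beta,\qquad 2\hat\sigma_{ij}=4\,\pi_7T_i\cdot T_j-G_{ji},\tag{10}$$
$$\hat\sigma^{\rm skew}=2\pi_7\beta,\qquad \hat\sigma(\theta,\theta)=2|\pi_7\beta|^2,\qquad \operatorname{tr}\hat\sigma=\tfrac13|T|^2-2|\theta|^2,\qquad \sigma\wedge\sigma=0.$$

*Proof.* Contracting (9) with $\theta_j$, and with $T_{ikl}$, gives (10). The next three identities follow from (10); for the trace use $\Psi(T_r,T_r)=2\operatorname{tr}\hat\sigma$.

For the last identity, contract the vanishing 9-form $T_r\wedge T\wedge\sigma$ with $e_r$. This gives
$$2\sigma\wedge\sigma=T\wedge T_r\wedge T_p\wedge(e_r\lrcorner e_p\lrcorner T).$$
The right side is zero, because $T_r\wedge T_p$ is symmetric in $r,p$. ∎

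For a 4-form $\gamma$ put
$$q(\gamma)=\gamma(\Psi T_r,T_r),\qquad \ell(\gamma)=(\theta\lrcorner\gamma)\cdot T .$$

**Lemma 2.**

1. $q(\Psi)=12|T|^2-\frac43\Psi\cdot\sigma$.
2. $q(\gamma)=-\frac23\gamma\cdot\sigma$ *for* $\gamma\in\Lambda^4_7$.
3. $q(k\diamond\Psi)=16\,k\cdot T^2$ *for* $k\in S^2_0$.
4. $q(\gamma)=\frac83\ell(\gamma)$ *for* $\gamma\in\Lambda^4_{27}$.

*Proof.* Note that $\gamma(T_r,T_r)=\frac13\gamma\cdot\sigma$. Part 1 follows from $\Psi^2=12-4\Psi$. Differentiating this relation along the $SO(8)$-orbit of $\Psi$ gives $\gamma\Psi+\Psi\gamma=-4\gamma$ for $\gamma\in\Lambda^4_7$. This proves part 2.

For part 3, the operator of $k\diamond\Psi$ is $\Psi K+K\Psi$, where $K\alpha=k\alpha+\alpha k$. Split $\alpha=\alpha_{\mathfrak g}+\alpha_{\mathfrak m}$. Since $\alpha_{\mathfrak m}^2$ is scalar, $K\alpha_{\mathfrak m}\cdot\alpha_{\mathfrak m}=0$. With $x=K\alpha_{\mathfrak g}\cdot\alpha_{\mathfrak g}$ and $x'=K\alpha_{\mathfrak g}\cdot\alpha_{\mathfrak m}$ we obtain
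$$(k\diamond\Psi)(\Psi\alpha,\alpha)=(4x-24x')+(4x+40x')=8K\alpha\cdot\alpha .$$
Now use $KT_r\cdot T_r=2k\cdot T^2$.

For part 4, take $\gamma=J\wedge J$. Then $\gamma\alpha=2(J\cdot\alpha)J+4J\alpha J$. So $\gamma$ acts by $12$ on $J$ and by $4$ on the complement of $J$ in $\mathfrak m$. With $y_i=\frac12J_{ir}(J\cdot T_r)$ this gives
$$\gamma(\pi_7T_r,T_r)=4|y|^2+4\,\pi_7T_r\cdot T_r .$$

Let $T'=X\lrcorner\operatorname{Re}dz^{1234}$ be the $(3,0)+(0,3)$ part of $T$. The definition of $\theta$ gives $\theta+y=4X$. Hence $|T'|^2=24|X|^2=\frac32|\theta+y|^2$. By type decomposition, $(JT_rJ)\cdot T_r=|T'|^2-\frac13|T-T'|^2$. Therefore
$$\gamma(T_r,T_r)=8|y|^2+8|\theta+y|^2-\tfrac43|T|^2 .$$
Since $\Psi=2-8\pi_7$, we see that $q(J\wedge J)-32\,\theta\cdot y$ does not depend on $J$. Also $\ell(J\wedge J)=12\,\theta\cdot y$. Taking differences proves part 4. ∎

## 3. Pointwise consequences of the instanton condition

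In this section $\nabla$ is an instanton on a $Spin(7)$ manifold, so $R,S\in\mathfrak g\otimes\mathfrak g$. Contracting the second Bianchi identity with $\Psi$ and using (9) gives the Yang–Mills equation $\nabla_iR_{ijkl}=\theta_iR_{ijkl}$ [IPU, §7.1]. In particular,
$$\nabla_iRic_{ij}=\theta_iRic_{ij},\qquad \nabla_iB_{ijkl}=\theta_iB_{ijkl}.\tag{11}$$

Let $h$ be the symmetric part of $\nabla\theta$, and $h_0$ its trace-free part. Put
$$\mu=\operatorname{tr}h=-\delta\theta,\qquad s=-\tfrac12\delta T,\qquad a=\hat A^{\rm skew}\in\mathfrak m,\qquad V_i=B_{ijkl}T_{jkl}.$$

**Lemma 3.** *We have $s\in\mathfrak g$, and*
$$\hat A=h+a,\qquad \nabla\theta=h+a-s,\qquad Ric=-3\hat A-\hat\sigma+s,\tag{12}$$
$$\hat\sigma^{\rm skew}=-3a,\qquad \pi_7\beta=-\tfrac32a,\qquad a=2\pi_7d\theta,\tag{13}$$
$$Scal=-3\mu+2|\theta|^2-\tfrac13|T|^2,\qquad Ric(\theta,\theta)=-3h(\theta,\theta)-\tfrac92|a|^2,\tag{14}$$
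$$V_j=\tfrac12\nabla_j|T|^2+2A_{jpqr}T_{pqr}=6\theta_iRic_{ij}-3\nabla_jScal,\tag{15}$$
$$\operatorname{div}V=\theta\cdot V+3|A|^2+A\cdot\sigma+|\Sigma|^2.\tag{16}$$

*Proof.* By (4), $s$ is the skew part of $Ric$, that is, the Ricci contraction of $S$. Since $S\in\Lambda^2\mathfrak g$, this contraction is a sum of commutators in $\mathfrak g$.

The last two indices of $R$ and $S$ lie in $\mathfrak g$, so $\hat B=-Ric$ and $\hat\Sigma=-s$. Also $\widehat{\nabla T}=\nabla\theta$. Thus (6) gives (12).

The skew part of the last equation in (12) is $\hat\sigma^{\rm skew}=-3a$. The rest of (13) and (14) follows from Lemma 1 and (2).

The first equality in (15) follows from (2) and (3). By (4) and (11), $\nabla_iRic_{ji}=\theta_iRic_{ij}+\frac12\delta T\cdot T_j$. Substituting this in (5) gives the second equality. Finally, (11) gives $\operatorname{div}V=\theta\cdot V+B\cdot\nabla T$, which is (16). ∎

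By (7) and (12), three of the four components of $A$ are determined by $\nabla\theta$:
$$A_1=\tfrac{\mu}{56}\Psi,\qquad A_7=\tfrac1{16}a\diamond\Psi,\qquad A_-=\tfrac14h_0\diamond\Psi .$$
Consequently
$$\begin{aligned}A_1\cdot\sigma&=\tfrac1{28}\mu|T|^2-\tfrac3{14}\mu|\theta|^2,& A_7\cdot\sigma&=-\tfrac92|a|^2,\\ A_-\cdot\sigma&=6h\cdot\hat\sigma-\tfrac14\mu|T|^2+\tfrac32\mu|\theta|^2,& |A_-|^2&=6|h|^2-\tfrac34\mu^2.\end{aligned}\tag{17}$$
Since $\ell(k\diamond\Psi)=6k(\theta,\theta)+3k_{ij}G_{ji}$ and $G^{\rm skew}=-6a$, we also have
$$\ell(A_{27})=\ell(A)-\tfrac32h(\theta,\theta)-\tfrac34h\cdot G-\tfrac98|a|^2+\tfrac9{14}\mu|\theta|^2.\tag{18}$$

The term $A_{27}\cdot\sigma$ in (16) has no sign, and $A_{27}$ is not determined by $\nabla\theta$. The next lemma controls it.

**Lemma 4.** *The vector field $C_i=\Psi_{ijkl}T_{jpq}T_{kqr}T_{lrp}$ satisfies*
$$-\operatorname{div}C=A_+\cdot\sigma-4\ell(A)+6h(\theta,\theta)+3h\cdot G-6h\cdot T^2+18|a|^2-\tfrac32\mu|\theta|^2+\tfrac14\mu|T|^2 .$$

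*Proof.* Put $L_{klpq}=\Psi_{klij}\nabla_iT_{jpq}$. The three factors $T$ in $C$ contribute equally to the divergence. As $L$ is skew in $k,l$ and in $p,q$, the definition of $\sigma$ gives
$$\operatorname{div}C=3L_{klpq}T_{kqr}T_{lrp}=-\tfrac32L_{klpq}\big(\sigma_{klpq}-T_{klr}T_{pqr}\big).$$
By (6) and the instanton condition, $L_{klpq}=\Psi_{klij}A_{ijpq}+2S_{klpq}$. The bracket is symmetric under exchange of the two index pairs, so $S$ drops out. By (8) and Lemma 2,
$$\begin{aligned}-\operatorname{div}C&=(-6A_1-3A_7+A_{27})\cdot\sigma-\tfrac32q(A)\\&=(A_+-5A_1-3A_7)\cdot\sigma-4\ell(A_{27})-6h_0\cdot T^2-\tfrac9{28}\mu|T|^2 .\end{aligned}$$
Now substitute (17), (18) and $h_0=h-\frac\mu8g$. ∎

## 4. Proof of Theorem B

Let $M$ be compact, and set
$$\mathsf H=\|h\|^2,\quad \mathsf Z=\|s\|^2,\quad \mathsf E=\|a\|^2,\quad \mathsf D=\|\mu\|^2,\quad \mathsf W=\int\mu|\theta|^2,\quad \mathsf N=\int\mu|T|^2 .$$
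We express the integrals of all terms in (16), (17) and Lemma 4 through these six numbers. Then we eliminate $\mathsf W$ and $\mathsf N$.

**Step 1: first identities.** For any function $f$ we have $\int\theta(f)=-\int\mu f$. So (14) and (15) give
$$\int h(\theta,\theta)=-\tfrac12\mathsf W,\qquad \int Ric(\theta,\theta)=\tfrac32\mathsf W-\tfrac92\mathsf E,$$
$$\int\theta\cdot V=15\mathsf W-27\mathsf E-9\mathsf D-\mathsf N,\qquad \int\ell(A)=\tfrac{15}2\mathsf W-\tfrac{27}2\mathsf E-\tfrac92\mathsf D-\tfrac14\mathsf N.\tag{19}$$
The form $s$ is coexact, hence $L^2$-orthogonal to $d\theta=2a-2s+\beta$. Thus $\int s\cdot\beta=2\mathsf Z$.

**Step 2: the number $\mathsf W$.** Use the Riemannian formula
$$\int\big(\nabla^g_i\theta_j\nabla^g_j\theta_i+Ric^g(\theta,\theta)\big)=\int\mu^2 .$$
Here $\nabla^g\theta=h+a-s+\frac12\beta$, $Ric^g(\theta,\theta)=Ric(\theta,\theta)+\frac14|\beta|^2$, and $a\cdot\beta=-\frac32|a|^2$. We obtain
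$$\tfrac32\mathsf W=\mathsf D-\mathsf H-\mathsf Z+4\mathsf E.\tag{20}$$

**Step 3: the term $h\cdot\hat\sigma$.** By (11) and (12),
$$\nabla_i(Ric_{ij}\theta_j)=Ric(\theta,\theta)-3|h|^2-h\cdot\hat\sigma-|s|^2 .$$
Hence
$$\int h\cdot\hat\sigma=\tfrac32\mathsf W-\tfrac92\mathsf E-3\mathsf H-\mathsf Z.\tag{21}$$

**Step 4: the term $h\cdot T^2$.** Pair $\mathcal L_\theta T=\theta\lrcorner dT+d\beta$ with $T$. By (2),
$$\tfrac12\theta(|T|^2)+3h\cdot T^2=4\ell(A)+T\cdot d\beta .$$
Since $\int T\cdot d\beta=3\int\delta T\cdot\beta=-12\mathsf Z$, we get
$$\int h\cdot T^2=10\mathsf W-18\mathsf E-6\mathsf D-\tfrac16\mathsf N-4\mathsf Z.\tag{22}$$

**Step 5: the term $h\cdot G$.** Contracting the definition of $A$ with $\Psi$ gives $\Psi_{ijpq}\nabla_iT_{rpq}=8\hat A_{rj}-2\nabla_r\theta_j$. Therefore
$$\theta_j\nabla_i(\Psi\beta)_{ij}=-G\cdot\nabla\theta+6h(\theta,\theta)=-h\cdot G+6|a|^2+6h(\theta,\theta).$$
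Since $\beta_{ij}\theta_j=0$, we also have
$$\theta_j\nabla_i\beta_{ij}=-\beta\cdot\nabla\theta=\tfrac32|a|^2+s\cdot\beta .$$
Now $\beta-\frac12\Psi\beta=-6a$, and $\int\theta_j\nabla_ia_{ij}=-\mathsf E$. It follows that
$$\int h\cdot G=15\mathsf E-4\mathsf Z-3\mathsf W.\tag{23}$$

**Step 6: the terms $A_\pm\cdot\sigma$.** Integrate Lemma 4 and (17), and insert (19) and (21)–(23). Then eliminate $\mathsf W$ by (20):
$$\begin{aligned}\int A_+\cdot\sigma&=\tfrac{207}2\mathsf W-225\mathsf E-54\mathsf D-12\mathsf Z-\tfrac94\mathsf N\\&=15\mathsf D-69\mathsf H-81\mathsf Z+51\mathsf E-\tfrac94\mathsf N,\\[4pt] \int A_-\cdot\sigma&=\tfrac{21}2\mathsf W-27\mathsf E-18\mathsf H-6\mathsf Z-\tfrac14\mathsf N\\&=7\mathsf D-25\mathsf H-13\mathsf Z+\mathsf E-\tfrac14\mathsf N.\end{aligned}$$

**Step 7: conclusion.** Integrating (16) now gives
$$3\|A\|^2+\|\Sigma\|^2=104\mathsf H+104\mathsf Z-65\mathsf E-23\mathsf D+\tfrac72\mathsf N.\tag{24}$$
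By Stokes' theorem, $\int dT\wedge dT=0$. Since $\sigma\wedge\sigma=0$, this says $\int(A\wedge A+A\wedge\sigma)=0$. Thus
$$\|A_+\|^2-\|A_-\|^2=\int(A_--A_+)\cdot\sigma=44\mathsf H+68\mathsf Z-50\mathsf E-8\mathsf D+2\mathsf N.\tag{25}$$
Four times (24) minus seven times (25) reads
$$5\|A_+\|^2+19\|A_-\|^2+4\|\Sigma\|^2=108\mathsf H-60\mathsf Z+90\mathsf E-36\mathsf D .$$
By (17), $18\|A_-\|^2=108\mathsf H-\frac{27}2\mathsf D$. Subtracting this gives
$$5\|A_+\|^2+\|A_-\|^2+4\|\Sigma\|^2+60\mathsf Z+\tfrac{45}2\mathsf D=90\mathsf E.\tag{26}$$
This is the identity of Theorem B, since $\delta T=-2s$ and $a=2\pi_7d\theta$. It shows that (ii) implies (i).

Condition (i) gives $\nabla\theta=0$, and hence (iii).

Finally assume (iii). Then $\mathsf D=\mathsf W=\mathsf N=0$, and (20) gives $\mathsf H+\mathsf Z=4\mathsf E$. So (25) becomes
$$\|A_+\|^2=\|A_-\|^2+126\mathsf E+24\mathsf Z .$$
But (26) gives $\|A_+\|^2\le18\mathsf E$. Hence $\mathsf E=0$, which is (ii). ∎

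## 5. The $G_2$ case

On an integrable $G_2$ manifold one has $\theta_i=-\frac16\psi_{ijkl}T_{jkl}$, $\lambda=\frac16T\cdot\varphi$ and $d\theta\in\mathfrak g_2$ ([K1], [IPU, §§3–4]).

Give $S^1\times M$ the $Spin(7)$ structure $\Psi=-e^0\wedge\varphi-\psi$. The product connection preserves $\Psi$ and has torsion $T$, so it is the torsion connection of $\Psi$. It is an instanton whenever $\nabla$ is, because $\mathfrak g_2\subset\mathfrak{spin}(7)$. Its Lee form is $\Theta=\theta-\lambda e^0$. A decomposable 2-form satisfies $|\pi_7\alpha|^2=\frac14|\alpha|^2$, so
$$\delta\Theta=\delta\theta,\qquad |\pi_7d\Theta|^2=|\pi_7(e^0\wedge d\lambda)|^2=\tfrac12|d\lambda|^2,\qquad |A_\pm|^2=\tfrac12|A|^2.\tag{27}$$

**Proof of Theorem A.** Apply Theorem B to $S^1\times M$ and use (27). ∎

**Proof of Theorem C.** We apply Lemma 3 on $S^1\times M$. Note that $s\in\mathfrak{spin}(7)\cap\Lambda^2T^*M=\mathfrak g_2$.

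*The form of $A$.* Let $k$ be the restriction of $\hat A$ to $TM$. By (12), $k=\nabla\theta+s$, which is skew because $\theta$ is Killing. Up to a constant, the map $A\mapsto k$ is the adjoint of the surjection $k\mapsto k\diamond\psi$ onto $\Lambda^4\mathbb R^7$. So it is injective and $G_2$-equivariant. Hence $A$ lies in the 7-dimensional summand, that is, $A=X\wedge\varphi$. The $(i,0)$ component of (12) gives $6\nabla_i\lambda=A_{ijkl}\varphi_{jkl}=24X_i$. Thus
$$A=\tfrac14\,d\lambda\wedge\varphi .$$

*Constancy of $\lambda$.* Since $d\theta$ and $s$ lie in $\mathfrak g_2$,
$$\mathcal L_\theta\psi=(\nabla\theta+\beta)\diamond\psi=(d\theta-\nabla\theta)\diamond\psi=-k\diamond\psi .$$
By Schur's lemma this is a non-zero constant multiple of $A$. Apply $\mathcal L_\theta$ to $d\psi=\theta\wedge\psi$ and use $\mathcal L_\theta\theta=0$. The result is $d\lambda\wedge(d\varphi-\theta\wedge\varphi)=0$. By (1), this means $d\lambda\lrcorner T=\lambda\,d\lambda\lrcorner\varphi$. With $y=\lambda\,\theta(\lambda)$ we obtain
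$$\ell(A)=\tfrac14(6y-18y)=-3y .$$

The Killing field $\theta$ preserves $|\theta|^2$. It also preserves $Scal^g$, which equals $2|\theta|^2+2\lambda^2-\frac1{12}|T|^2$ by (4) and (14). So $\theta(|T|^2)=48y$ and $\theta(Scal)=-12y$. By (13), (14) and (27), $Ric(\Theta,\Theta)=-3y-9|d\lambda|^2$. Contracting (15) with $\Theta$ now gives
$$24y-6y=-18y-54|d\lambda|^2+36y .$$
Hence $d\lambda=0$ and $A=0$.

*The formula for $|\nabla T|^2$.* Now $h=a=0$ and $\beta\in\mathfrak g$, so (10) gives $\Theta_i\hat\sigma_{ij}=0$. By (12), $\Theta_iRic_{ij}=\theta_is_{ij}=\frac12\nabla_j|\theta|^2$. Then (14) and (15) give
$$V=\tfrac12d|T|^2=-3d|\theta|^2+d|T|^2 .$$
Hence $V=3d|\theta|^2$ and $\theta\cdot V=0$. Equation (16) is now the asserted formula. The last statement follows from the strong maximum principle. ∎

**A non-compact example.** We use the Gibbons–Hawking type metrics over $S^3$ (cf. [CTV]). Take a ball $U\subset S^3$ with an orthonormal coframe satisfying $df^1=f^{23}$ and its cyclic permutations. Let $u>0$ be a non-constant harmonic function on $U$. On $X=\mathbb R_x\times U$ put $\eta=dx+\varpi$, where $d\varpi=-*du$, and set
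$$g_X=u^{-1}\eta^2+u\,g_U,\qquad \omega_1=\eta\wedge f^1+uf^{23}\quad\text{(and cyclically)}.$$
Then $d\omega_i=\theta\wedge\omega_i$, where $\theta=-u^{-1}\eta$ is dual to the Killing field $-\partial_x$. It follows that $d\theta\in\Lambda^2_-$.

On $X\times\mathbb R^3$, the structure $\varphi=dy^i\wedge\omega_i-dy^{123}$ is integrable with Lee form $\theta$. It has $\lambda=0$ and $T=\pm*_X\theta$. By (6), $S$ is an $SO(4)$-equivariant linear function of $\nabla\theta=\frac12d\theta\in\Lambda^2_-$. Schur's lemma gives $S\in\Lambda^2(\Lambda^2_-)\subset\mathfrak g_2\otimes\mathfrak g_2$, so $\nabla$ is an instanton. Both (ii) and (iii) of Theorem A hold. But $|\theta|^2=1/u$ is not constant, so $\nabla T\neq0$.

## 6. Proof of Theorem D

We use the warped ansatz of Cleyton and Ivanov [CI]. The reduction of invariant connections to one complex function is as in [HILP]. The shooting argument is in the spirit of [Bi] and [Bö]. Auxiliary letters in this section are independent of the earlier ones.

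### 6.1 Reduction to an ODE

Let $(\omega_0,\Omega_0)$ be the nearly Kähler structure of $S^6=G_2/SU(3)$, with $d\omega_0=3\operatorname{Re}\Omega_0$ and $d\Omega_0=-2i\omega_0^2$. For functions $\rho(t)>0$ and $\alpha(t)$ put
$$\omega=\rho^2\omega_0,\qquad\Omega=\rho^3e^{i\alpha}\Omega_0,\qquad\varphi=dt\wedge\omega+\operatorname{Re}\Omega,\qquad\psi=\tfrac12\omega^2-dt\wedge\operatorname{Im}\Omega .$$
A dot denotes $d/d\tau$, where $d\tau=dt/\rho$. Put
$$p=\dot\rho/\rho,\qquad v=\dot\alpha,\qquad m=p-\cos\alpha,\qquad k=\tfrac13(v-\sin\alpha).$$
Direct differentiation and (1) show that $\varphi$ is integrable, with
$$\theta=4m\,d\tau,\qquad\rho\lambda=\tfrac23v+4\sin\alpha,\qquad \rho T=\tfrac23v\,dt\wedge\omega+(\sin\alpha-\tfrac v3)\operatorname{Re}\Omega+m\operatorname{Im}\Omega.\tag{28}$$

Write $\mathfrak g_2=\mathfrak{su}(3)\oplus\iota(\mathbb C^3)$, where $\iota(w)e_7=w$. Let $\vartheta+\iota(\epsilon)$ be the Maurer–Cartan form of $G_2$. Then $d_\vartheta\epsilon^1=-i\bar\epsilon^2\wedge\bar\epsilon^3$, and cyclically. The forms $z^j=\rho e^{i\alpha/3}\epsilon^j$ and $dt$ make up a $G_2$ coframe.

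By invariance and Schur's lemma, the connection form of $\nabla$ is $\vartheta+\iota(\zeta\epsilon)$ for a complex function $\zeta(t)$. By (28), $\rho\nabla_X\partial_t=pX-\frac v3JX$ for $X$ tangent to $S^6$. Hence
$$\zeta=(p-\tfrac i3v)e^{i\alpha/3}.$$

The $\mathfrak{su}(3)$ component of the curvature lies in $\mathfrak{su}(3)\otimes\mathfrak{su}(3)$, again by Schur's lemma. The $\mathbb C^3$ component of the bracket on $\mathbb C^3$ is conjugate-bilinear, and $\zeta=1$ gives a flat connection. So the $\mathbb C^3$ component of the curvature has first entry
$$d\zeta\wedge\epsilon^1-i(\zeta-\bar\zeta^2)\,\bar\epsilon^2\wedge\bar\epsilon^3.\tag{29}$$
A form $c_1\,dt\wedge z^1+c_2\,\bar z^2\wedge\bar z^3$ has zero wedge product with $\psi$ exactly when $c_1=-2ic_2$. Thus $\nabla$ is an instanton if and only if $\dot\zeta=2e^{i\alpha}(\bar\zeta^2-\zeta)$. Equivalently,
$$\dot\alpha=v,\qquad\dot p=2p^2-\tfrac13v^2-2p\cos\alpha-\tfrac23v\sin\alpha,\qquad\dot v=-3pv+6p\sin\alpha-2v\cos\alpha.\tag{30}$$
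In terms of $m$ and $k$, the last two equations are
$$\dot m=2pm-kv,\qquad\dot k=-6pk+mv.\tag{31}$$

System (30) has the symmetries
$$\alpha\mapsto\alpha+2\pi,\qquad(\alpha,v)\mapsto(-\alpha,-v),\qquad(\tau,\alpha,p)\mapsto(-\tau,\pi-\alpha,-p).$$
In the coordinates $(\alpha,p,v)$, the equilibrium $O=(0,1,0)$ has eigenvalues $2,1,-6$. The equilibria $O_\pm=(\pm\pi,-1,0)$ have eigenvalues $-2,-1,6$.

### 6.2 Smoothness at the poles

Put $r=e^\tau$, $x=r^2$ and $(\alpha,m,k)=(ru_1,r^2u_2,r^3u_3)$. The system becomes
$$2x\,\partial_xu=(0,\,0,\,u_1u_2-9u_3)+xF(x,u),$$
with $F$ analytic. The linearisation at $x=0$ has no positive eigenvalue, so the Briot–Bouquet theorem applies. For each $(b_1,b_2)\in\mathbb R^2$ there is a unique analytic solution with $u(0)=(b_1,b_2,b_1b_2/9)$, and it depends analytically on $(b_1,b_2)$.

Replacing $(b_1,b_2)$ by $(\kappa b_1,\kappa^2b_2)$, with $\kappa>0$, translates $\tau$. For small $(b_1,b_2)$, evaluation at $\tau=0$ is a continuous injection into the two-dimensional local unstable manifold of $O$. By invariance of domain, every solution leaving $O$ is of this form.

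For such a solution $\rho/r$ is a positive analytic function of $r^2$. Let $\varphi_0,\psi_0$ be the flat structure on $\mathbb R^7$, and let $\xi=r\partial_r$. Then
$$\varphi=(\rho/r)^3\big[\varphi_0+(\cos\alpha-1)r^3\operatorname{Re}\Omega_0-\sin\alpha\,r^3\operatorname{Im}\Omega_0\big].$$
The forms $r^5\operatorname{Re}\Omega_0=r^2\varphi_0-r\,dr\wedge(\xi\lrcorner\varphi_0)$ and $r^4\operatorname{Im}\Omega_0=-\xi\lrcorner\psi_0$ are polynomial. So $\varphi$ extends smoothly, as a $G_2$ structure, over the origin. By the symmetries, the same holds at an end converging to $O_\pm$. Hence every orbit from $O$ to $O_\pm$ defines a smooth structure on $S^7$.

### 6.3 Three properties of the flow

For $c\ge0$ let $\Gamma_c$ be the solution with $(b_1,b_2)=(1,-c)$. The orbit $\Gamma_0$ has $m=k=0$ and converges to $O_+$. It is the round nearly parallel sphere.

**Lemma 5.** *Let $c>0$ and $Y=p-\frac23\cos\alpha$. Along $\Gamma_c$ we have $p<1$, and $Y<0$ wherever $\cos\alpha\le0$. Moreover, $Y$ is eventually bounded above by a constant less than $\frac13$.*

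*Proof.* By (30),
$$\dot Y=2pm-\tfrac13v^2=Y\big(2Y+\tfrac23\cos\alpha\big)-\tfrac49\cos^2\alpha-\tfrac13v^2 .$$
So the condition $Y<0$ is preserved in forward time.

Let $(-\infty,\tau_1)$ be the maximal initial interval on which $m<0<Y$. There $0<\frac23\cos\alpha<p<\cos\alpha$, and $Y$ decreases strictly from $\frac13$. Also $v>0$ and $0<\alpha<\pi/2$, since at a first zero of $v$ we would have $\dot v=6p\sin\alpha>0$.

By (31), $\rho^6k$ decreases from $0$ on this interval, so $k<0$. The function $Z=k\cos\alpha-m\sin\alpha$ starts from $0$ and satisfies
$$\dot Z=-6pk\cos\alpha-2pm\sin\alpha>0 .$$
If $\tau_1$ is interior to the interval of existence, then $Z(\tau_1)>0$ forces $m(\tau_1)<0$. So at $\tau_1$ we have $Y=0$ and $\cos\alpha>0$, and afterwards $Y<0$. All assertions follow. ∎

**Lemma 6.** *Suppose that, from some time on, a solution has $p<1$ and $\alpha$ is monotone and bounded. Then the solution exists and is bounded for all later times, and $v\to0$.*

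*Proof.* By symmetry assume $v\ge0$, so that $\int v\,d\tau<\infty$. The function $U=v-p+2\ge1$ satisfies
$$\dot U\le3vU-2p^2+8|p|\le(4v-1)U+\text{const}.$$
By Gronwall's inequality $U$ is bounded. So $p$, $v$ and $\dot v$ are bounded, and hence $v\to0$. ∎

**Lemma 7.** *Both branches of the unstable curve of $O_\pm$ contain points with $|\alpha|>\pi$.*

*Proof.* The lines $\{v=\sin\alpha=0\}$ are invariant. So every orbit outside them meets $\{\sin\alpha=0\}$ transversally. By symmetry, it suffices to show that the branch leaving $O_+$ with $\chi=\alpha-\pi>0$ reaches $\chi=2\pi$.

With $P=-p$ and $Q=v/3$ we have $\dot\chi=3Q$ and
$$\dot P=-2P(P-1)+\big[3Q^2-2Q\sin\chi-2P(1-\cos\chi)\big],\qquad\dot Q=P(3Q+2\sin\chi)+2Q\cos\chi .$$
Near $O_+$ we have $Q\sim2\chi$, and the bracket is asymptotic to $7\chi^2$. So initially
$$P>1,\qquad Q>2\sin(\chi/2).\tag{32}$$

These inequalities persist while $\chi<2\pi$. To see this, write $\varsigma=\sin(\chi/2)>0$ and $\kappa=\cos(\chi/2)$.

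* If $Q=2\varsigma$ and $P\ge1$, then $\frac{d}{d\tau}(Q-2\varsigma)\ge Q(4\kappa^2-\kappa+1)>0$.
* If $P=1$ and $Q>2\varsigma$, then $\dot P\ge(3Q+2\varsigma)(Q-2\varsigma)>0$.

Under (32) we also have $\dot Q\ge Q(4\kappa^2-2|\kappa|+1)>0$. If $\chi$ stayed below $2\pi$, Lemma 6 would give $Q\to0$, a contradiction. ∎

### 6.4 Infinitely many connecting orbits

The points with $p=v=0$ are equilibria, and $\Gamma_c$ avoids the invariant lines $\{v=\sin\alpha=0\}$. By (30), all zeros of $v$ along $\Gamma_c$ are therefore simple.

Let $\mathcal E_n$ be the set of $c>0$ such that $\Gamma_c$ reaches $|\alpha|=\pi$, and $v$ has exactly $n$ zeros before it first does so. These sets are open and pairwise disjoint. Let $\mathcal E$ be their union.

*The set $\mathcal E$ is bounded.* The line of equilibria $p=v=0$ has normal eigenvalues $-2e^{\pm i\alpha}$. So it is normally attracting near $(0,0,0)$, and this point is Lyapunov stable. The solution with $(b_1,b_2)=(0,-1)$ has $\alpha=0$ and $\dot p=2p(p-1)$, and it converges to $(0,0,0)$. Since $\Gamma_c$ is a translate of the solution with parameters $(c^{-1/2},-1)$, large values of $c$ do not belong to $\mathcal E$.

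Let $\mathcal C$ be the set of $c\geq0$ for which $\Gamma_c$ converges to $O_+$ or $O_-$. It contains $0$. We show that it has no largest element, and so is infinite.

Let $c_0\in\mathcal C$ and take $c>c_0$ close to $c_0$. Then $\Gamma_c$ either converges to the same saddle or follows one of its unstable branches. In the first case we are done. In the second, Lemma 7 gives $c\in\mathcal E_n$ for some $n$.

Put $c_1=\sup\mathcal E_n>c_0$. Then $c_1\notin\mathcal E$. So along $\Gamma_{c_1}$ we have $|\alpha|<\pi$, and by continuity $v$ has at most $n$ zeros. By Lemmas 5 and 6, the limit set of $\Gamma_{c_1}$ is a non-empty compact invariant subset of a line $\{v=0,\ \alpha=\alpha_\infty\}$. There are three cases.

* **$\sin\alpha_\infty\ne0$.** Invariance forces $p\to0$. The derivative of $\arg(p-\frac i3v)$ then tends to $-2\sin\alpha_\infty$. So $v$ has infinitely many zeros, a contradiction.
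* **$\alpha_\infty=0$.** On this line $\dot p=2p(p-1)$, and by Lemma 5 the limit set lies in $p<1$. So it is the stable point $(0,0,0)$. Then no $c$ near $c_1$ lies in $\mathcal E$, a contradiction.
* **$\alpha_\infty=\pm\pi$.** On this line $\dot p=2p(p+1)$, and by Lemma 5 the limit set lies in $p\le-\frac23$. So it is $O_\pm$.

Hence $c_1\in\mathcal C$, as required.

### 6.5 Properties of the resulting structures

Let $c\in\mathcal C$ with $c>0$, and normalise so that $\rho/r\to1$ as $r\to0$. By (28) the Lee form is closed, hence exact. At the pole $r=0$ it has an isolated zero, and there
$$\delta\theta=28c,\qquad\lambda=\tfrac{14}3,\qquad\zeta=1-\big(c+\tfrac49\big)r^2+O(r^4).$$
In particular $\nabla T\ne0$.

By (29) the curvature at this pole is non-zero. Its image is a $G_2$-invariant subspace of $\mathfrak g_2$, so the holonomy is $G_2$.

The function $\delta\theta/\lambda^2$ is invariant under homotheties, and it equals $9c/7$ at the pole. Away from the two poles, the zero set of $\theta$ is a union of six-dimensional orbits. So $\theta$ has at most two isolated zeros, and each homothety class contains at most two of our structures. This proves Theorem D. ∎

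**Remark.** The solution $\rho=\sin t$, $\alpha=3t$ has $\zeta=1$ and is the flat Cartan–Schouten sphere. It gives a check on Theorem A. Here $\Sigma=0$, $\delta T=0$, $|A|^2=2688$, $\lambda=6+8\cos2t$ and $\delta\theta=-48-64\cos2t$. Both sides of the identity equal $16128\operatorname{Vol}(S^7)$.
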